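# Quenched large deviations for random projections of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ramanan proved a quenched large deviation principle (LDP) for projections of certain random vectors in $\mathbb R^n$ onto Haar frames of fixed dimension $k$. Lopatto, Ramanan and Xie extended it to $k=o(n)$ for a class of sub-Gaussian vectors, and posed three problems: general measures, $\ell_p$ balls with $1<p<2$, and $k$ proportional to $n$. We give a necessary and sufficient condition for the quenched LDP when $k=o(n)$ and the rescaled norm of the vector is exponentially tight. We solve the other two problems for the Euclidean norm of the projection. For $1<p<2$ there is a phase transition at $k\asymp n^{2(p-1)/p}$, and we find the rate function throughout the critical window.

## 1. Introduction

Let $X=X^{(n)}$ be a random vector in $\mathbb R^n$ and let $1\le k=k_n<n$. Let $A=A_n$ be independent of $X$ and Haar distributed on $\{A\in\mathbb R^{n\times k}:A^\top A=I_k\}$. Put
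$$Y_n=n^{-1/2}A^\top X .$$
The symbols $\mathbb P,\mathbb E$ are used with the frame held fixed, and $\mathbf P,\mathbf E$ refer to the random matrices. "Almost surely" (a.s.) refers to $(A_n)$, under any coupling. LDPs have speed $n$ unless stated otherwise.

We write $|\cdot|$ for the Euclidean norm, $\sigma$ for the uniform probability measure on a unit sphere, and $g$ for a standard Gaussian variable with law $\gamma$. Also, $L_x=\frac1n\sum_i\delta_{x_i}$ and $\|\mu\|=(\int t^2d\mu)^{1/2}$. The Wasserstein distances are $W_1,W_2$, relative entropy is $H$, and $\Pi(\mu,\nu)$ is the set of couplings.

### Previous results

Gantert, Kim and Ramanan [GKR] proved the quenched LDP for $\ell_p$ balls, $p\ge1$, when $k=1$. Kim and Ramanan [KR, Theorem 2.4] treated fixed $k$ and vectors
$$X=(\xi_1,\dots,\xi_n)\,\rho\Big(\frac1n\sum_i\mathbf r(\xi_i)\Big)$$
with i.i.d. $\xi_i$, under growth and smoothness assumptions. Lopatto, Ramanan and Xie [LRX] reached $k\to\infty$, $k=o(n)$, for vectors of the same form with sub-Gaussian $\xi_i$. This includes $\ell_p$ balls with $p\ge2$. They asked for:

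1. the LDP for the projection or its norm when $1<p<2$, where they predicted a phase transition;
2. the LDP when $k\sim\lambda n$, $0<\lambda<1$;
3. a general condition on $X$ that gives a quenched LDP.

The annealed counterparts are known [AGPT, KLR]. For $X$ uniform on $\{\pm1\}^n$ and $k\sim\lambda n$, the recent spin glass formula of [O3] gives the limit of $\frac1n\log\mathbb Ee^{\beta n|Y_n|^2}$.

### Arbitrary measures in sublinear dimension

A *profile* is a nondecreasing, left-continuous function $I:[0,\infty)\to[0,\infty]$ with $I(0)=0$ and $I(r)\to\infty$ as $r\to\infty$. We say that $Y_n$ satisfies the *isotropic LDP* with profile $I$ if, for all $r\ge0$ and $\varepsilon>0$,
$$\limsup_n\frac1n\log\mathbb P(|Y_n|\ge r)\le -I(r)\le\liminf_n\frac1n\log\inf_{|y|=r}\mathbb P(|Y_n-y|<\varepsilon).$$
This implies the LDP for $|Y_n|$ with good rate function $I$. For fixed $k$ it implies the LDP in $\mathbb R^k$ with rate function $I(|y|)$. For growing $k$ it controls Euclidean balls uniformly in the direction of their centres.

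For $\theta\in S^{n-1}$ and $s>0$ define
$$Q_n(\theta,s)=\sup\{r\in\mathbb R:\mathbb P(\langle\theta,X\rangle\ge r\sqrt n)\ge e^{-ns}\},\qquad w_n(s)=\int Q_n(\theta,s)\,d\sigma(\theta).$$

**Theorem 1.** *Let $X^{(n)}$ be any random vectors such that $|X^{(n)}|/\sqrt n$ is exponentially tight. The following are equivalent.*

*(i) The limit $w(s)=\lim_n w_n(s)$ exists for all $s$ in a dense set $D\subset(0,\infty)$.*

*(ii) For some sequence $k=o(n)$, $|Y_n|$ satisfies an LDP for a non-null set of frame sequences.*

*(iii) There is a profile $I$ such that, for every sequence $k=o(n)$, a.s. $Y_n$ satisfies the isotropic LDP with profile $I$.*

*In this case $I(r)=\sup\{s\in D:w(s)<r\}$, where $\sup\emptyset=0$.*

No independence, symmetry, smoothness or convexity is assumed. Gaussian vectors show that $k=o(n)$ is needed. The next theorem shows that exponential tightness cannot be dropped.

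### The balls with $p<2$

Let $\xi$ have density proportional to $e^{-|t|^p/p}$. For $p>1$, put $q=p/(p-1)$ and $\Lambda(t)=\log\mathbb Ee^{t\xi}$. For $\tau\ge0$ define
$$I_{p,\tau}(r)=\sup_{t\in\mathbb R,\ b>0}\Big\{trb^{1/p}-\mathbb E\Lambda(tg)-\frac{\tau|t|^q}{q}-\frac{b-1-\log b}{p}\Big\}.$$
Let $\alpha_n$ be the largest Euclidean norm of a row of $A$.

**Theorem 2.** *Let $0<p<2$ and let $X$ be uniform on $\{x:\sum_i|x_i|^p\le n\}$. The following hold a.s.*

*(a) Suppose $p>1$ and $k/n^{2/q}\to\kappa\in[0,\infty)$. Then $|Y_n|$ satisfies the LDP with good rate function $I_{p,\kappa^{q/2}}$. The isotropic LDP holds if and only if $\kappa=0$.*

*(b) Suppose $k/n\to\lambda\in[0,1]$, and either $p\le1$ or $k/n^{2/q}\to\infty$. Then $|Y_n|$ satisfies the LDP with speed $s_n=(\sqrt n/\alpha_n)^p=o(n)$ and good rate function*
$$\frac1p\big(r^2-\lambda\mathbb E\xi^2\big)^{p/2}\quad\text{if } r^2\ge\lambda\mathbb E\xi^2,\qquad+\infty\quad\text{otherwise}.$$
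*If $k/\log n\to\infty$, then $s_n\sim(n/\sqrt k)^p$.*

The threshold $n^{2/q}$ is the Dvoretzky dimension of the dual space $\ell_q^n$ (see [MS]).

### Linear dimension

Here we use one recent result. For nondecreasing $m:[0,1]\to[0,1]$ and bounded continuous $f$, set
$$S(m)=\frac12\int_0^1\Big(\frac1{\int_t^1m}-\frac1{1-t}\Big)dt,\qquad V_m(f)=\sup_v E\Big[f\Big(B_1+\int_0^1m(t)v_t\,dt\Big)-\frac12\int_0^1m(t)v_t^2\,dt\Big].$$
Here $B$ is standard Brownian motion, and $v$ ranges over progressively measurable controls of finite expected cost.

**Theorem P** (the main theorem of [O1]). *Let $\alpha>0$, let $f$ be bounded and continuous, and let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^N$. Then*
$$\lim_{N\to\infty}\frac1N\mathbf E\log\int_{S^{N-1}}\exp\Big(\sum_{i\le\alpha N}f(\langle g_i,u\rangle)\Big)d\sigma(u)=\inf_m\{\alpha V_m(f)+S(m)\}.$$

For $0<\lambda<1$, put $c_\lambda=\frac12(\lambda+\log(1-\lambda))$ and
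$$\mathcal G_\lambda(f)=\inf_m\big\{V_m\big(f(\cdot/\sqrt{1-\lambda})\big)+\lambda S(m)\big\},\qquad \mathcal H_\lambda(\nu)=c_\lambda+\sup_{f\in C_c^\infty}\Big\{\int f\,d\nu-\mathcal G_\lambda(f)\Big\}.$$
Let $\mathcal H_0$ equal $0$ at $\gamma$ and $+\infty$ elsewhere. For $0\le\lambda<1$ define
$$
\begin{aligned}
\mathsf C_\beta(\mu,\nu)&=\sup_{\pi\in\Pi(\mu,\nu)}\Big\{\beta\int st\,d\pi(s,t)-H(\pi|\mu\otimes\nu)\Big\},\\
F_\lambda(\mu,\beta)&=\sup_{\|\nu\|\le1}\{\mathsf C_\beta(\mu,\nu)-\mathcal H_\lambda(\nu)\},\\
h_\lambda(t)&=\sup_{0\le c<1}\{tc+\tfrac\lambda2\log(1-c^2)\},\\
K_\lambda(\mu,r)&=\sup_{\beta>0}\{h_\lambda(\beta r)-F_\lambda(\mu,\beta)\}.
\end{aligned}
$$
Finally, put $K_1=0$.

**Theorem 3.** *Suppose that $X$ is exchangeable and that $L_X$ satisfies the LDP in the $W_2$ topology with good rate function $J$. Let $k/n\to\lambda\in[0,1]$. Then a.s. $|Y_n|$ satisfies the LDP with good rate function*
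$$\mathcal I_\lambda(r)=\inf_{\|\mu\|\ge r}\Big\{J(\mu)+K_\lambda(\mu,r)+K_{1-\lambda}\Big(\mu,\sqrt{\|\mu\|^2-r^2}\Big)\Big\}.$$

For $\lambda=0$, Theorem 1 upgrades this to the isotropic LDP, and the minimax theorem gives
$$\mathcal I_0(r)=\inf\Big\{J(\mu)+H(\pi|\mu\otimes\gamma):\pi\in\Pi(\mu,\gamma),\ \int st\,d\pi\ge r\Big\}.$$

The hypothesis of Theorem 3 holds for i.i.d. coordinates with $\mathbb Ee^{tX_1^2}<\infty$ for all $t$ [WWW], and so for the cube. It also holds for Orlicz balls with superquadratic Orlicz function [FP], and so for $\ell_p$ balls with $2<p<\infty$. For $p=2$ the quenched and annealed laws coincide. Thus the quenched LDP for the norm of a projected $\ell_p$ ball is now determined for every $0<p\le\infty$ and every growth regime of $k$.

### Inputs and credit

Theorem P comes from a 2026 preprint. It is used only in Theorem 3, and only for $0<\lambda<1$. Otherwise we use standard large deviation theory [DZ], concentration inequalities [MS, V], facts about Wishart matrices [Mu], and the representation in [SZ].

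Theorem 1 applies Milman's proof of Dvoretzky's theorem to extreme quantiles. Analogues for typical behaviour are due to Klartag [Kl] and Meckes [Me]. Theorem 2(b) rests on the one-big-jump principle, as in [GRR]. Deducing differentiability from a Parisi-type infimum follows Panchenko [Pa]; see [CI] for a related use in large deviations. Gaussian parametrizations of Haar subspaces with one-sided penalties also appear in [O2], which expresses Haar perceptron free energies as iterated limits of sup–inf problems. We derive a strictly concave variational problem instead, and this is what allows us to recover probabilities.

## 2. Two lemmas

**Lemma 4.** *Let $k=o(n)$, and let $f_n:S^{n-1}\to\mathbb R$ be deterministic and $R$-Lipschitz. Then a.s.*
$$\sup_{|u|=1}\Big|f_n(Au)-\int f_n\,d\sigma\Big|\to0.$$
*In particular, a.s.*
$$\sup_{|u|=1}W_2(L_{\sqrt nAu},\gamma)\to0.\tag{1}$$

*Proof.* For fixed $u$, the vector $Au$ is uniform on $S^{n-1}$. A deviation of size $\varepsilon$ therefore has probability at most $2e^{-cn\varepsilon^2/R^2}$. Take a union bound over an $\varepsilon$-net of size $(3/\varepsilon)^k=e^{o(n)}$, and apply Borel–Cantelli.

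For (1), take $f_n(\theta)=W_2(L_{\sqrt n\theta},\gamma)$. This function is 1-Lipschitz and bounded by 2. Its mean tends to zero by the Gaussian representation of $\sigma$ and the law of large numbers. ∎

For a profile $I$ and random vectors $Z_n$ of dimension $o(n)$, consider the following bounds, for all $r\ge0$ and $\varepsilon>0$:
$$\limsup_n\frac1n\log\sup_{|u|=1}\mathbb P(\langle u,Z_n\rangle\ge r)\le-I(r),\tag{U}$$
$$\liminf_n\frac1n\log\inf_{|u|=1}\mathbb P(\langle u,Z_n\rangle>r-\varepsilon)\ge-I(r).\tag{L}$$

**Lemma 5.** *(a) The bound (U) implies $\limsup_n\frac1n\log\mathbb P(|Z_n|\ge r)\le-I(r)$.*

*(b) If $Z_n\in\mathbb R^{k+1}$ satisfies (U) and (L), then its first $k$ coordinates satisfy the isotropic LDP with profile $I$.*

*Proof.* (a) If $|Z_n|\ge r$, then $\langle u,Z_n\rangle\ge(1-\varepsilon)r$ for some $u$ in an $\varepsilon$-net of size $e^{o(n)}$. Use a union bound and the left-continuity of $I$.

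(b) The upper bound follows from (a). Suppose $I(r)<\infty$, and let $\bar r=\max\{t:I(t)\le I(r)\}$. Then $I(\bar r+\varepsilon)>I(\bar r)=I(r)$. By (L) and (a), uniformly in unit vectors $u$,
$$\mathbb P\big(\langle u,Z_n\rangle>\bar r-\varepsilon,\ |Z_n|<\bar r+\varepsilon\big)\ge e^{-nI(r)-o(n)}.$$
On this event $|Z_n-\bar ru|^2\le4\bar r\varepsilon+\varepsilon^2$. Given $y\in\mathbb R^k$ with $|y|=r$, choose $u$ with $\bar ru=(y,\sqrt{\bar r^2-r^2})$. Since $\varepsilon$ is arbitrary, the lower bound follows. ∎

## 3. Proof of Theorem 1

If $e^{-ns}\le1/2$, then $Q_n(\theta,s)$ is at least every median of $\langle\theta,X\rangle/\sqrt n$. Hence $Q_n(\theta,s)+Q_n(-\theta,s)\ge0$. Together with exponential tightness, this gives $0\le w_n(s)\le C_s$ for large $n$. Each $w_n$ is nondecreasing.

We claim that if $k=o(n)$, then a.s., for all $0<s_1<s<s_2$ and uniformly in unit vectors $u$,
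$$w_n(s_1)-o(1)\le Q_n(Au,s)\le w_n(s_2)+o(1).\tag{2}$$
By monotonicity it suffices to treat rational triples. Choose $R$ with $\mathbb P(|X|>R\sqrt n)\le e^{-n(s_2+1)}$ for large $n$. Let $\tilde Q_n$ be the quantile function associated with $X\mathbf 1\{|X|\le R\sqrt n\}$. It is $R$-Lipschitz in $\theta$. For fixed $0<a<a'\le s_2$ and large $n$ we have $e^{-na}-e^{-n(s_2+1)}\ge e^{-na'}$, and therefore
$$Q_n(\cdot,a)\le\tilde Q_n(\cdot,a'),\qquad\tilde Q_n(\cdot,a)\le Q_n(\cdot,a').$$
For $s<s'<s_2$, Lemma 4 now gives
$$Q_n(Au,s)\le\tilde Q_n(Au,s')\le\int\tilde Q_n(\theta,s')\,d\sigma+o(1)\le w_n(s_2)+o(1).$$
The lower bound in (2) is proved in the same way.

**(i)⇒(iii).** The stated $I$ is a profile, because $w$ is finite, nonnegative and nondecreasing.

If $0<s<I(r)$, there is $s_2>s$ in $D$ with $w(s_2)<r$. By (2), for large $n$ and all $u$ we have $Q_n(Au,s)<r$. Thus $\mathbb P(\langle u,Y_n\rangle\ge r)<e^{-ns}$, which proves (U).

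If $s>I(r)$, choose $s_1\in D\cap(I(r),s)$. Then $w(s_1)\ge r$, so (2) gives $Q_n(Au,s)>r-\varepsilon$ for large $n$ and all $u$. This proves (L).

Both bounds hold for every sublinear dimension. Extend $A$ to a Haar frame with $k+1$ columns and apply Lemma 5(b).

**(iii)⇒(ii)** is immediate.

**(ii)⇒(i).** By Helly's theorem, every subsequence of $(w_n)$ has a pointwise convergent subsequence. Let $w,w'$ be two such limits, with profiles $I,I'$. The preceding argument gives, a.s., LDPs for $|Y_n|$ along the two subsequences, with rate functions $I$ and $I'$. By (ii) and uniqueness of rate functions, $I=I'$. Since these are the generalized inverses of $w$ and $w'$, we have $w'=w$ at every continuity point of $w$. Hence the whole sequence converges at those points. ∎

## 4. Proof of Theorem 2

By [SZ] we may write
$$X=U^{1/n}\,T_n^{-1/p}\,\boldsymbol\xi,\qquad T_n=\frac1n\sum_i|\xi_i|^p.\tag{3}$$
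Here $\boldsymbol\xi=(\xi_1,\dots,\xi_n)$ consists of independent copies of $\xi$, and $U$ is independent and uniform on $[0,1]$. The squared row norms of $A$ sum to $k$, so $\sqrt{k/n}\le\alpha_n\le1$.

### The geometry of the frame

**Lemma 6.** *Let $2<q<\infty$ and write $v=\sqrt nAu$. The following hold a.s.*

*(a) If $k/\log n\to\infty$, then $\alpha_n\sim\sqrt{k/n}$.*

*(b) If $k/n^{2/q}\to\infty$, then $\sup_{|u|=1}\|v\|_q\sim\sqrt k$.*

*(c) If $k/n^{2/q}\to\kappa<\infty$, then $\sup_{|u|=1}\frac1n\|v\|_q^q\to\mathbb E|g|^q+\kappa^{q/2}$.*

*Proof.* For a fixed unit vector $z\in\mathbb R^n$, spherical concentration gives
$$\mathbf P(\sqrt n|A^\top z|>\sqrt k+t)\le2e^{-ct^2}.$$
Fix $\varepsilon\in(0,1)$. For each set of $m$ coordinates, take an $\varepsilon/2$-net of the unit sphere supported on that set. These nets have at most $\binom nm(6/\varepsilon)^m$ points in total. Take $t$ to be a large multiple of $\sqrt{m\log(en/m)}$, which is at least $\sqrt{\log(en)}$. The failure probabilities are then summable over $m\le n$ and $n$.

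This bounds the operator norm of every submatrix of $A$ with $m$ rows. Let $v^*$ be the decreasing rearrangement of $(|v_i|)$. We obtain, a.s. for large $n$ and all $u,m$,
$$\Big(\sum_{i\le m}(v_i^*)^2\Big)^{1/2}\le(1+\varepsilon)\sqrt k+C_\varepsilon\sqrt{m\log(en/m)}.\tag{4}$$
Taking $m=1$ proves (a).

The last term of (4) increases with $m$. Let $m_0$ be the largest $m\le n$ for which it is at most $\varepsilon\sqrt k$, with $m_0=0$ if there is none. The first $m_0$ entries of $v^*$ have $\ell_q$ norm at most $(1+2\varepsilon)\sqrt k$. For $m>m_0$, (4) gives $v_m^*\le C'_\varepsilon\sqrt{\log(en/m)}$. Hence, for $0<\delta\le1$,
$$\sum_{i\le\delta n}(v_i^*)^q\le(1+2\varepsilon)^qk^{q/2}+C''_\varepsilon\, n\int_0^\delta\log^{q/2}(e/t)\,dt.\tag{5}$$
Taking $\delta=1$ gives the upper bound in (b).

For (c), the entries with $i>\delta n$ are at most $\delta^{-1/2}$, because $|v|^2=n$. By (1), they contribute at most $\mathbb E|g|^q+o(1)$ to $\frac1n\|v\|_q^q$. Let $n\to\infty$, then $\delta\to0$, then $\varepsilon\to0$ in (5). This gives the upper bound.

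For the lower bounds, let $u$ point along a longest row of $A$. One coordinate of $v$ is then at least $\sqrt k$. In case (c), the other coordinates contribute at least $\mathbb E|g|^q-o(1)$, by (1) and truncation. ∎

### Proof of part (a)

**One direction.** Suppose that deterministic vectors $v\in\mathbb R^n$ satisfy
$$L_v\to\gamma\ \text{ weakly},\qquad\tfrac1n\|v\|_q^q\to\mathbb E|g|^q+\tau.\tag{6}$$
By Laplace's method, $\Lambda(t)-|t|^q/q$ is a continuous function that is $o(|t|^q)$ at infinity. Consequently
$$\frac1n\sum_i\Lambda(tv_i)\to\phi(t):=\mathbb E\Lambda(tg)+\frac{\tau|t|^q}q.$$
The limiting scaled logarithmic moment generating function of $(\frac1n\langle v,\boldsymbol\xi\rangle,T_n)$ is therefore
$$\Psi(s,c)=-\tfrac1p\log(1-pc)+\phi\big(s(1-pc)^{-1/p}\big)$$
for $c<1/p$, and $+\infty$ otherwise. It is differentiable on its open domain and tends to infinity at the boundary. The Gärtner–Ellis theorem gives the LDP with good rate function $\Psi^*$, the Legendre transform of $\Psi$.

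We have $\Psi^*(\cdot,T)=\infty$ for $T\le0$. For $T>0$, the substitutions $t=s(1-pc)^{-1/p}$ and $b=(1-pc)T$ give
$$\Psi^*(rT^{1/p},T)=I_{p,\tau}(r)+\frac{T-1-\log T}p.$$
By contraction, $\frac1n\langle v,\boldsymbol\xi\rangle T_n^{-1/p}$ satisfies the LDP with good rate function $I_{p,\tau}$.

This function is even and convex. It vanishes only at zero, because $\Psi^*$ vanishes only at $\nabla\Psi(0,0)=(0,1)$. So it is a profile on $[0,\infty)$, strictly increasing where finite. The factor $U^{1/n}$ is at most 1, and is at least $2^{-1/n}$ with probability $1/2$. Thus, for $r\ge0$ and $\varepsilon>0$,
$$\limsup_n\tfrac1n\log\mathbb P(\langle v,X\rangle\ge nr)\le-I_{p,\tau}(r)\le\liminf_n\tfrac1n\log\mathbb P(\langle v,X\rangle>n(r-\varepsilon)).\tag{7}$$

**All directions.** Put $\bar\tau=\kappa^{q/2}$. By (1) and Lemma 6(c), every subsequence of vectors $v=\sqrt nAu_n$ has a further subsequence satisfying (6) with some $\tau\in[0,\bar\tau]$. Since $I_{p,\tau}$ is nonincreasing in $\tau$, (7) gives (U) for $Y_n$ with profile $I_{p,\bar\tau}$. Lemma 5(a) gives the upper bound for $|Y_n|$.

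Now let $u_n$ attain the supremum in Lemma 6(c), so that (6) holds with $\tau=\bar\tau$. We have
$$\mathbb P\big(\big||Y_n|-r\big|<\varepsilon\big)\ge\mathbb P(\langle u_n,Y_n\rangle>r-\varepsilon)-\mathbb P(|Y_n|\ge r+\varepsilon).$$
The lower bound follows from (7) and strict monotonicity.

If $\kappa=0$, every sequence of directions has $\tau=0$, also for frames with $k+1$ columns. So (L) holds, and Lemma 5(b) gives the isotropic LDP.

If $\kappa>0$, choose $r>0$ with $\mathbb E|g|^q<r^q<\mathbb E|g|^q+\bar\tau$. Young's inequality gives
$$trb^{1/p}\le(1-\varepsilon)b/p+(1-\varepsilon)^{-q/p}|tr|^q/q.$$
Since $\mathbb E\Lambda(tg)\sim\mathbb E|g|^q|t|^q/q$, taking $\varepsilon$ small shows that $I_{p,\bar\tau}(r)<\infty$. On the other hand, Hölder's inequality and Lemma 6(c), applied to the first column alone, give the deterministic bound $\langle e_1,Y_n\rangle\le(\mathbb E|g|^q)^{1/q}+o(1)$. A small ball around $re_1$ therefore has probability zero for large $n$, and the isotropic LDP fails. ∎

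### Proof of part (b)

Almost surely, $s_n=o(n)$ and, uniformly in $z\in\mathbb R^n$,
$$|A^\top z|\le(1+o(1))\,\alpha_n\|z\|_p.\tag{8}$$
For $p>1$, both statements follow from Lemma 6(a,b) and duality. For $p\le1$, we have $|A^\top z|\le\alpha_n\|z\|_1\le\alpha_n\|z\|_p$. Also $\sqrt n\alpha_n\to\infty$, by (1) for the first column, so $s_n=o(n)$. The stated asymptotics of $s_n$ follow from Lemma 6(a).

Fix such frames and put $\ell=(n/s_n)^{1/8}\to\infty$. Split $\boldsymbol\xi=\xi'+\xi''$, where $\xi_i'=\xi_i\mathbf 1\{|\xi_i|\le\ell\}$. Let $M_n=|A^\top\xi''|/\sqrt n$.

**Large coordinates.** For fixed $0<a<1$,
$$\log\mathbb Ee^{a\|\xi''\|_p^p/p}\le Cne^{-c\ell^p}=Cs_n\ell^8e^{-c\ell^p}=o(s_n).$$
By (8), $M_n^p\le(1+o(1))\|\xi''\|_p^p/s_n$. Markov's inequality, followed by $a\uparrow1$, gives
$$\limsup_n s_n^{-1}\log\mathbb P(M_n\ge t)\le-t^p/p.\tag{9}$$

Let $i$ index a longest row, and let $t>0$. The event $t<|\xi_i|s_n^{-1/p}<t+\varepsilon$ has probability $\exp(-s_n(t^p/p+o(1)))$. For large $n$ it implies $|\xi_i|>\ell$, because $s_n^{1/p}\ge\sqrt n$. On this event, coordinate $i$ contributes to $A^\top\xi''/\sqrt n$ a vector of length between $t$ and $t+\varepsilon$. The contribution of the other coordinates is independent of $\xi_i$, and tends to zero in probability by the proof of (9). Hence $M_n$ satisfies the LDP with speed $s_n$ and rate function $t^p/p$.

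**Small coordinates.** The $\xi_i'$ are independent, centred and bounded by $\ell$, and $\frac1n\mathbb E|A^\top\xi'|^2\to\lambda\mathbb E\xi^2$. The Hanson–Wright inequality gives, for large $n$,
$$\mathbb P\Big(\Big|\tfrac1n|A^\top\xi'|^2-\lambda\mathbb E\xi^2\Big|>\varepsilon\Big)\le2e^{-c_\varepsilon n/\ell^4}.$$

**The cross term.** Given $\xi''$ and all the $|\xi_i|$, the signs of the nonzero $\xi'_i$ are independent and uniform. Since $|AA^\top\xi''|=\sqrt nM_n$, Hoeffding's inequality gives
$$\mathbb P\big(|\langle\xi',AA^\top\xi''\rangle|>\varepsilon n,\ M_n\le R\big)\le2e^{-\varepsilon^2n/(2\ell^2R^2)}.$$

We have $n/\ell^4=s_n\ell^4\gg s_n$. Letting $R\to\infty$ and using (9), we see that $|A^\top\boldsymbol\xi|^2/n$ is exponentially equivalent at speed $s_n$ to $\lambda\mathbb E\xi^2+M_n^2$.

Finally, by Cramér's theorem, the scalar factor in (3) differs from 1 by more than $\varepsilon$ with probability at most $e^{-c_\varepsilon n}$ for large $n$. This is negligible at speed $s_n$. The contraction principle finishes the proof. ∎

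## 5. Proof of Theorem 3

Given $L_X$, an exchangeable vector is a uniform permutation of a deterministic one. We first treat that case. Write $x_\varsigma$ for $x\in\mathbb R^n$ permuted by a uniform permutation $\varsigma$. If $x,x'$ are sorted increasingly, then
$$|x_\varsigma-x'_\varsigma|=\sqrt n\,W_2(L_x,L_{x'}),\qquad\|x_\varsigma-x'_\varsigma\|_1=n\,W_1(L_x,L_{x'}).\tag{10}$$
We shall compute a spherical Laplace transform of $A^\top x_\varsigma$, prove that its limit is differentiable, and invert it.

### 5.1. Gaussian matrices

For $0<\lambda<1$, let $G$ be an $n\times k$ matrix of independent standard Gaussians, and put $y(u)=Gu/\sqrt{1-\lambda}$. Almost surely, for large $n$, $|y(u)|\le C_0\sqrt n$ for all unit vectors $u$, where $C_0=3/\sqrt{1-\lambda}$. The set of probability measures $\mathcal K=\{\nu:\|\nu\|\le C_0\}$ is $W_1$-compact.

**Lemma 7.** *Let $0<\lambda<1$. Almost surely, the law of $L_{y(u)}$ under $\sigma$ satisfies the LDP in $(\mathcal K,W_1)$ with rate function $\mathcal H_\lambda-c_\lambda$. Moreover, $\mathcal H_\lambda$ is strictly convex where finite.*

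*Proof.* Apply Theorem P with $N=k$ and $\alpha=1/\lambda$. Changing the number of rows by $o(n)$ has no effect when $f$ is bounded. By Gaussian concentration and Borel–Cantelli, for each $f\in C_c^\infty$, a.s.
$$\frac1n\log\int e^{\sum_if(y_i(u))}d\sigma(u)\to\mathcal G_\lambda(f).$$
Both sides are 1-Lipschitz in the uniform norm, so this holds for all such $f$ simultaneously. In particular $\mathcal G_\lambda$ is convex. We claim that for $f,\varphi\in C_c^\infty$,
$$\mathcal G_\lambda(f+\varphi)+\mathcal G_\lambda(f-\varphi)-2\mathcal G_\lambda(f)\le\|\varphi\|_\infty^2.\tag{11}$$
By choosing $m$ nearly optimal at $f$, it suffices to prove this inequality for each $V_m$.

If $f$ is $R$-Lipschitz, clipping a control to $[-R,R]$ does not decrease its payoff, since $\frac12(v^2-R^2)_+\ge R(|v|-R)_+$. Hence $|V_m(f)-V_{m'}(f)|\le\frac32R^2\|m-m'\|_{L^1}$. We may therefore assume that $m=m_j$ on $[t_{j-1},t_j)$, where $0=t_0<\dots<t_d=1$ and $0=m_0<m_1\le\dots\le m_d\le1$.

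For such $m$, the standard Cole–Hopf recursion (see [O1, §3]) gives $V_m(f+s\varphi)=U_0$, where
$$U_d=(f+s\varphi)(B_1),\qquad U_{j-1}=m_j^{-1}\log E[e^{m_jU_j}\mid B_{t_{j-1}}].$$
Differentiating twice in $s$ gives
$$U_{j-1}''+m_j(U_{j-1}')^2=\tilde E_j\big[U_j''+m_j(U_j')^2\big],$$
where $\tilde E_j$ is the conditional expectation tilted by $e^{m_jU_j}$. Since $m_{j-1}\le m_j$, downward induction gives $U_j''+m_j(U_j')^2\le\|\varphi\|_\infty^2$ for every $j$. The case $j=0$ proves (11).

Convexity and (11) show that $\mathcal G_\lambda$ is Gateaux differentiable. We use the abstract Gärtner–Ellis theorem [DZ, Corollary 4.6.14]: in a locally convex Hausdorff space, exponential tightness and a finite, Gateaux differentiable limiting logarithmic moment generating function imply the LDP, with its Legendre transform as rate function. Apply this to finite signed measures with the topology generated by $C_c^\infty$. On the compact set $\mathcal K$, this topology agrees with that of $W_1$. The LDP follows.

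Finally, test $\nu$ with $f+\varphi$ and $\nu'$ with $f-\varphi$, and take the supremum over $f$. By (11),
$$\mathcal H_\lambda(\nu)+\mathcal H_\lambda(\nu')\ge2\mathcal H_\lambda\Big(\frac{\nu+\nu'}2\Big)+\int\varphi\,d(\nu-\nu')-\|\varphi\|_\infty^2.$$
If $\nu\ne\nu'$, a suitable small $\varphi$ makes the sum of the last two terms positive. ∎

### 5.2. The spherical Laplace transform

**Proposition 8.** *Let $0\le\lambda<1$. Almost surely, for every $\beta>0$, every $\mu$, and every sequence $x\in\mathbb R^n$ with $L_x\to\mu$ in $W_2$,*
$$\frac1n\log Z_n\to F_\lambda(\mu,\beta),\qquad\text{where }Z_n=\int\mathbb E\,e^{\beta\sqrt n\langle x_\varsigma,Au\rangle}d\sigma(u).$$

*Proof.* **Step 1: reductions.** Glue a coupling of $(\mu,\nu)$ to an optimal coupling of $(\mu,\mu')$. The data processing inequality for mutual information gives
$$|\mathsf C_\beta(\mu,\nu)-\mathsf C_\beta(\mu',\nu)|\le\beta\|\nu\|W_2(\mu,\mu').$$
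By this and (10), both sides of the asserted limit are locally Lipschitz in the measure and in $\beta$, uniformly in $n$. By separability, it suffices to treat one $\beta$, one finitely supported $\mu$, and one sequence $x$ with entries in the support of $\mu$.

Put $b=\beta\max_{t\in\operatorname{supp}\mu}|t|$ and
$$\Phi_n(y)=\log\mathbb Ee^{\beta\langle x_\varsigma,y\rangle}.$$
Then $|\Phi_n(y)-\Phi_n(y')|\le b\|y-y'\|_1$. For every $C$,
$$\sup_{|y|\le C\sqrt n}\Big|\tfrac1n\Phi_n(y)-\mathsf C_\beta(\mu,L_y)\Big|\to0.\tag{12}$$
Indeed, suppose first that $L_y\to\nu$, where $\nu$ has finite support containing the entries of $y$. There are polynomially many possible joint empirical measures $\pi$ of $(x_\varsigma,y)$, and they approximate every element of $\Pi(\mu,\nu)$. By Stirling's formula, each has probability $\exp(-nH(\pi|L_x\otimes L_y)+O(\log n))$. So $\frac1n\Phi_n(y)\to\mathsf C_\beta(\mu,\nu)$. Both terms in (12) are $b$-Lipschitz functions of $L_y$ for $W_1$, by (10) and by gluing. Compactness of $\{\nu:\|\nu\|\le C\}$ now gives (12).

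For $\lambda=0$, the proposition follows from (1) and (12). Assume from now on that $0<\lambda<1$. The quantity $\frac1n\log Z_n$ is $b$-Lipschitz in $A$. By concentration on $SO(n)$ and Borel–Cantelli, it suffices to prove convergence in probability.

**Step 2: a change of variables.** Let $\Sigma=G^\top G$, and realize $A=G\Sigma^{-1/2}$. This matrix is Haar distributed and independent of $\Sigma$. Define
$$\rho(v)=\big((1-\lambda)n\,v^\top\Sigma^{-1}v\big)^{-1/2},\qquad D_n=((1-\lambda)n)^{k/2}(\det\Sigma)^{-1/2}.$$
If $u$ has law $\sigma$, then $v=\Sigma^{1/2}u/|\Sigma^{1/2}u|$ has density $D_n\rho(v)^k$ with respect to $\sigma$, and
$$y(u)=\rho(v)\sqrt nAv.$$
For each fixed unit vector $v$, $(1-\lambda)n\rho(v)^2$ has law $\chi^2_{n-k+1}$. Also, $\det\Sigma$ is distributed as a product of independent variables $\chi_n^2,\dots,\chi^2_{n-k+1}$ [Mu, Ch. 3]. Hence, in probability, $\rho(v)\to1$ and
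$$\frac1n\log D_n\to\frac\lambda2\log(1-\lambda)-\frac12\int_0^\lambda\log(1-t)\,dt=c_\lambda.$$
It remains to prove that $\frac1n\log(D_nZ_n)\to F^*:=F_\lambda(\mu,\beta)+c_\lambda$ in probability.

**Step 3: the upper bound.** The probability measure $d\Gamma(v)=Z_n^{-1}e^{\Phi_n(\sqrt nAv)}d\sigma(v)$ depends only on $A$, so it is independent of $\Sigma$. Therefore $\mathbf E\,\Gamma(|\rho-1|>\varepsilon)\to0$. For $0<\varepsilon<1/2$, the change of variables gives, with probability tending to one,
$$\int_{|y(u)|\le(1+\varepsilon)\sqrt n}e^{\Phi_n(y(u))}d\sigma(u)\ge\tfrac12e^{-(b+2)\varepsilon n}D_nZ_n.$$
By Lemma 7, (12) and Varadhan's upper bound, the exponential growth rate of the left side is at most
$$\sup_{\|\nu\|\le1+\varepsilon}\{\mathsf C_\beta(\mu,\nu)-\mathcal H_\lambda(\nu)+c_\lambda\}.$$
As $\varepsilon\downarrow0$, this decreases to $F^*$, by compactness and upper semicontinuity.

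**Step 4: the lower bound.** The LDP in $W_1$ does not control the contribution of a few large coordinates to $|y|$. We deal with them by deleting rows. Put
$$\Theta(y)=\Phi_n(y)-(b+1)\sqrt n\,(|y|-\sqrt n)_+ .$$
For $T\subset\{1,\dots,n\}$, let $y^T$ be $y$ with the coordinates in $T$ set to zero. Define
$$\tilde Z^T=\int e^{\Theta(y(u)^T)}d\sigma(u).$$
Since $\rho(-v)=\rho(v)$, Step 2 gives
$$\tilde Z^\emptyset=D_n\int\rho^k\,e^{-(b+1)n(\rho-1)_+}\,\mathbb E\cosh\big(\rho\beta\sqrt n\langle x_\varsigma,Av\rangle\big)\,d\sigma(v).$$
As a function of $\rho$, the integrand increases on $[0,1]$. For $\rho>1$ its logarithmic derivative is at most $k+bn-(b+1)n\le0$. It is therefore maximal at $\rho=1$, and
$$\tilde Z^\emptyset\le D_nZ_n.\tag{13}$$

Fix a small $\delta>0$ and consider sets with $|T|=\lceil\delta n\rceil$. The constants $C,c$ below depend only on $b$ and $\lambda$. The function $\Theta$ is $C\sqrt n$-Lipschitz. The Gibbs measure associated with $\tilde Z^T$ is independent of the rows of $G$ indexed by $T$. Jensen's inequality under that measure gives
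$$\mathbf E\log\tilde Z^\emptyset\ge\mathbf E\log\tilde Z^T-C\sqrt{n|T|}.$$
Each $\log\tilde Z^T$, as well as $\log\tilde Z^\emptyset$, is $C\sqrt n$-Lipschitz in $G$. It deviates from its mean by more than $\eta n$ with probability at most $2e^{-c\eta^2n}$. For large $n$ there are at most $e^{2n\delta\log(e/\delta)}$ sets $T$. A union bound shows that, with probability tending to one,
$$\sum_{|T|=\lceil\delta n\rceil}\tilde Z^T\le e^{Cn\sqrt{\delta\log(e/\delta)}}\,\tilde Z^\emptyset.\tag{14}$$

The set
$$O=\Big\{\nu\in\mathcal K:\int\min(t^2,C_0^2/\delta)\,d\nu<(1+\delta)^2\Big\}$$
is open in $\mathcal K$ and contains every $\nu$ with $\|\nu\|\le1$. Suppose $L_y\in O$, and let $T$ index the $\lceil\delta n\rceil$ largest values of $|y_i|$. The other coordinates are at most $C_0/\sqrt\delta$ in absolute value, so $|y^T|\le(1+\delta)\sqrt n$. Also $\|y-y^T\|_1\le C_0\sqrt{n|T|}$. Hence $\Theta(y^T)\ge\Phi_n(y)-Cn\sqrt\delta$, and
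$$\sum_{|T|=\lceil\delta n\rceil}\tilde Z^T\ge e^{-Cn\sqrt\delta}\int_{L_{y(u)}\in O}e^{\Phi_n(y(u))}d\sigma(u).$$
By Lemma 7, (12) and Varadhan's lower bound, the last integral has exponential growth rate at least $F^*$. Combine this with (13) and (14), and let $\delta\downarrow0$. ∎

In particular, $0\le F_\lambda(\mu,\beta)\le\beta\|\mu\|$.

**Lemma 9.** *For $0\le\lambda<1$ and $\|\mu\|<\infty$, the function $F_\lambda(\mu,\cdot)$ is continuously differentiable on $(0,\infty)$.*

*Proof.* Consider the laws $\pi$ on $\mathbb R^2$ whose first marginal is $\mu$ and whose second marginal $\pi_2$ satisfies $\|\pi_2\|\le1$. They form a convex, weakly compact set. The map $\pi\mapsto\int st\,d\pi$ is continuous on this set, because $st$ is uniformly integrable. Indeed, its part on $\{|s|\le R\}$ is bounded in $L^2$, and its remaining part has $L^1$ norm at most $(\int_{|s|>R}s^2d\mu)^{1/2}$.

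The functional $H(\pi|\mu\otimes\pi_2)+\mathcal H_\lambda(\pi_2)$ is lower semicontinuous, and both its terms are convex. It is strictly convex where finite. For two laws with different second marginals this follows from Lemma 7; that case does not occur when $\lambda=0$. For two laws with the same second marginal it follows from strict convexity of relative entropy.

Thus the supremum defining $F_\lambda(\mu,\beta)$ has a unique maximizer $\pi_\beta$. By compactness and semicontinuity, $\pi_\beta$ is continuous in $\beta$. So $\int st\,d\pi_\beta$ is a continuous selection of subgradients of the convex function $F_\lambda(\mu,\cdot)$. ∎

### 5.3. Inverting the transform

**Proposition 10.** *Let $0\le\lambda\le1$. Almost surely, whenever $L_x\to\mu$ in $W_2$, the variables $R_n=|A^\top x_\varsigma|/\sqrt n$ satisfy the LDP with rate function*
$$j_\mu(r)=K_\lambda(\mu,r)+K_{1-\lambda}\big(\mu,\sqrt{\|\mu\|^2-r^2}\big)$$
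*on $[0,\|\mu\|]$, and $+\infty$ elsewhere.*

*Proof.* Put $r_0=\sqrt\lambda\|\mu\|$. For a fixed sequence $x$, spherical concentration shows that $\mathbf E\,\mathbb P(|R_n-r_0|>\varepsilon)$ decays exponentially. By Markov's inequality and Borel–Cantelli, a.s. $\mathbb P(|R_n-r_0|>\varepsilon)$ decays exponentially for every $\varepsilon>0$. By (10) and separability, this holds simultaneously for all $\mu$ and $x$. We work on this event and on the event of Proposition 8.

The $R_n$ are bounded, so every subsequence has a further subsequence satisfying an LDP [DZ, Lemma 4.1.23]. Let $j$ be its rate function. It vanishes exactly at $r_0$ and is infinite beyond $\|\mu\|$. It suffices to show that $j=j_\mu$.

Suppose $\lambda<1$, and abbreviate $F=F_\lambda(\mu,\cdot)$, $K=K_\lambda(\mu,\cdot)$ and $h=h_\lambda$. The explicit law of one coordinate on the sphere gives
$$\frac1n\log\int_{S^{k-1}}e^{ntu_1}d\sigma(u)\to h(t),$$
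uniformly for $t\ge0$ in bounded sets. By Proposition 8 and Varadhan's lemma,
$$F(\beta)=\max_r\{h(\beta r)-j(r)\}.\tag{15}$$
Hence $j\ge K$, with equality at every maximizer in (15). The function $K$ is nonnegative and nondecreasing, so it vanishes on $[0,r_0]$.

If $r$ is a maximizer at $\beta$, then $\beta'\mapsto h(\beta'r)-j(r)$ touches $F$ from below at $\beta$. By Lemma 9,
$$\beta F'(\beta)=\beta r\,h'(\beta r)=\tfrac12\Big(\sqrt{\lambda^2+4\beta^2r^2}-\lambda\Big).$$
So the maximizer $r(\beta)$ is unique and depends continuously on $\beta$. As $\beta\downarrow0$, (15) gives $j(r(\beta))\to0$, and therefore $r(\beta)\to r_0$.

Let $r_+=\sup_\beta r(\beta)$. By the intermediate value theorem, $j=K$ on $[r_0,r_+)$. Equality also holds at $r_+$. This is clear if $r_+=r_0$, and otherwise
$$j(r_+)\le\liminf_{r\uparrow r_+}j(r)\le K(r_+).$$
For $r>r_+$, (15) gives $K(r)\ge h(\beta r)-h(\beta r_+)$ for all $\beta$. The right side tends to infinity with $\beta$, since $h'(t)\to1$. We have proved that
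$$j=K\ \text{ on }[r_0,\infty),\qquad K=0\ \text{ on }[0,r_0].$$

If $\lambda>0$, apply the same argument to a Haar frame of the orthogonal complement of the range of $A$. Its dimension ratio is $1-\lambda<1$, and the corresponding norm is $(\|L_x\|^2-R_n^2)^{1/2}$. It follows that $K_{1-\lambda}(\mu,\sqrt{\|\mu\|^2-r^2})$ equals $j(r)$ on $[0,r_0]$ and vanishes on $[r_0,\|\mu\|]$.

Together these statements give $j=j_\mu$. At $\lambda=0$ or $\lambda=1$ only one of them is needed, in agreement with the convention $K_1=0$. ∎

### 5.4. Averaging over the empirical measure

Fix frames for which Proposition 10 holds. By exchangeability, we may generate $X$ by applying an independent uniform permutation $\varsigma$ to its increasing rearrangement.

Given $\mu$, choose sorted deterministic vectors $x$ with $L_x\to\mu$ in $W_2$, and define $R_n$ using the same $\varsigma$. Let $E_n=\{W_2(L_X,\mu)<\varepsilon/4\}$. This event is independent of $R_n$. By (10), for large $n$, $\big||Y_n|-R_n\big|<\varepsilon/2$ on $E_n$. Hence
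$$\mathbb P(E_n)\,\mathbb P(|R_n-r|<\varepsilon/2)\le\mathbb P\big(E_n,\ \big||Y_n|-r\big|<\varepsilon\big)\le\mathbb P(E_n)\,\mathbb P(|R_n-r|<2\varepsilon).$$
Take $\frac1n\log$, then the lower or upper limit in $n$, and then let $\varepsilon\downarrow0$. Both outer expressions give $-J(\mu)-j_\mu(r)$. By [DZ, Theorem 4.1.11], the pair $(L_X,|Y_n|)$ satisfies the weak LDP with rate function $J(\mu)+j_\mu(r)$.

The sequence $L_X$ is exponentially tight, because it satisfies an LDP with a good rate function in a Polish space. Since $|Y_n|\le\|L_X\|$, the pair is exponentially tight as well. It therefore satisfies the full LDP with a good rate function. Contraction onto the second coordinate proves Theorem 3. ∎
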